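# Legendrian cords and degree-zero transverse homology in every contact 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm, Etnyre, Ng and Sullivan defined a doubly filtered invariant of transverse links in standard contact ℝ³ and computed it from a braid. We extend its degree-zero part, with both filtration variables, to transverse links in every cooriented contact 3-manifold. The extension is an algebra of Legendrian arcs, and for closed manifolds we present it from a braid in an open book. In ℝ³ this gives the cord interpretation of transverse homology asked for by Ng. As an application, every knot has a branch of augmentations whose slope is the specialization of the HOMFLYPT polynomial that Ng conjectured.

## 1. Introduction

### Previous results

The main theorem of [EENS] assigns a DGA over $\mathbb Z[\lambda^{\pm1},\mu^{\pm1},U,V]$ to a transverse link $K$ in standard $\mathbb R^3$, and computes it from a braid. Ng [N2] proved its invariance combinatorially. Write $HT_0^-(K)$ for its degree-zero homology. Every augmentation factors through $HT_0^-$, and the nonsimplicity results of both papers use only this algebra.

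The extension to other contact 3-manifolds is announced and deferred in [EENS]. Ng [N2, §1] asks for a cord interpretation of $HT_0^-$; see also [CELN, footnote 1]. The closest results I know are the following.

- At $U=V=1$, $HT_0^-$ is the cord algebra of the smooth knot [N1, CELN].
- Webster and Zaimi [WZ], building on work of Gaiotto, Kannagi and Sanjurjo, identify the abelianization of $HT_0^-$, with the filtration variables inverted, as the classical limit of a skein module. Both this specialization and the previous one are invariants of the smooth knot.
- Côté and Fauteux-Chapleau [CF] deform contact homology by codimension-two contact submanifolds, using holomorphic curves.

I know of no combinatorial version of $HT_0^-$ for general contact 3-manifolds.

### New results

Let $T_K$ be the circle bundle of directions in $\xi|_K$, a union of tori. On each component, let $m\in H_1(T_K)$ be the counterclockwise fibre. In $\mathbb R^3$, let $l$ be the Seifert longitude.

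**Theorem A.** Let $K$ be a transverse link in a cooriented contact 3-manifold $(M,\xi)$. Section 2 defines a commutative $\mathbb Z[U,V]$-algebra $S=S(M,\xi)$ and an algebra $\operatorname{Cord}(M,\xi,K)$ over $R=S[H_1(T_K)]$. They have these properties.

1. $\operatorname{Cord}$ is invariant under transverse isotopy and functorial under contact embeddings.
2. Suppose $M$ is closed and $K$ is a braid in a supporting open book, meeting the page $F$ in the set $P$. Then $\operatorname{Cord}$ is the free $R$-algebra on the nonconstant homotopy classes of paths in $F$ from $P$ to $P$, modulo the explicit relations (2) of Section 5.
3. For standard $\mathbb R^3$ or $S^3$, we have $S=\mathbb Z[U,V]$ and $\operatorname{Cord}\cong HT_0^-(K)$, with $(l,m)=(-\lambda,-\mu)$ on each component.
4. In every closed irreducible universally tight $(M,\xi)$, $\operatorname{Cord}$ distinguishes two transverse knots with the same smooth type and self-linking number. If $\xi$ is overtwisted, then $U$ and $V$ are units in $S$.

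Normalize the HOMFLYPT polynomial by $a\mathsf P_+-a^{-1}\mathsf P_-=\zeta \mathsf P_0$ and $\mathsf P(\text{unknot})=1$. For a knot, put $p_K(Q)=\mathsf P_K|_{a=Q^{-1/2},\,\zeta=0}$.

**Theorem B.** If the knot $K\subset\mathbb R^3$ is the closure of an $n$-braid, there is a $\mathbb Z[U,V]$-algebra map $HT_0^-(K)\to\mathbb Q(U,V)((t))$ under which $l$ has order $n$ in $t$ and
$$m=U+(UV-1)(U/V)^{(\operatorname{sl}K+1)/2}\,p_K(UV)\,l+O(t^{n+1}).$$

In the variables of [N3] this branch passes through $(\lambda,\mu)=(0,U)$ with slope $(U-1)p_K(U)$. That is the slope conjectured in [N3, §5]; see [AENV] for the string-theoretic explanation. So the conjecture holds whenever the augmentation variety is a smooth graph near that point.

**Scope.** Theorem A generalizes the degree-zero part of the theorem of [EENS]. I do not extend the higher-degree part of the DGA. The coefficient ring $S$ is not computed for general $M$, and the presentation is infinite unless $F$ is a disk. In Theorem B, I do not prove that the branch is unique.

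The skein relations combine Ng's cord relations with the planar limit of the HOMFLYPT relation, which is related to Turaev's cobracket. For Legendrian skein theory, compare [Ha]. The proofs use the ascending-diagram method of [LM], the quiver of [GMV], and handle sliding as in Hoste and Przytycki's work on skein modules.

## 2. The invariant

### Conventions

Contact maps preserve coorientations, and transverse links are oriented positively. If $\xi=\ker\alpha$, then $d\alpha$ orients $\xi$ and $\alpha\wedge d\alpha$ orients $M$. We abbreviate clockwise and counterclockwise to cw and ccw.

A *chart* identifies an open set with $(D^2\times(-c,c),\ker(dz+\beta))$, where $d\beta=dx\wedge dy$, so that $K$ is absent or is the vertical axis. We draw curves by their projections, seen from above. A Legendrian curve satisfies $dz=-\beta$, so it rises along a simple cw loop and falls along a simple ccw loop.

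Small local changes of a Legendrian projection, such as rounding a corner or adding a kink, are made keeping $\int\beta$ fixed. Germs of charts form a connected space, so the results are well defined up to Legendrian isotopy.

### The coefficient ring

A *$\xi$-framed knot* is an oriented knot with a vector field along it that is positively transverse to $\xi$ and nowhere tangent to the knot. A Legendrian knot has such a field, unique up to homotopy. A knot diagram is given the vertical field.

Let $S'$ be the commutative $\mathbb Z[U^{\pm1},V^{\pm1}]$-algebra with a generator $W(\delta)$ for each isotopy class of $\xi$-framed knots in $M$, and these relations in charts.

- **(L1)** $W(\delta_+)-W(\delta_-)=W(\delta')W(\delta'')$, where $\delta_\pm$ differ in the sign of one crossing and $\delta'\cup\delta''$ is its oriented smoothing.
- **(L2)** A kink with a negative crossing multiplies $W$ by $U$ if it is ccw, and by $V$ if it is cw.
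- **(L3)** A flat ccw circle has value $V^{-1}-U$. A flat cw circle has value $U^{-1}-V$.

It follows that positive ccw and cw kinks have factors $V^{-1}$ and $U^{-1}$ respectively. Define $S\subset S'$ to be the $\mathbb Z[U,V]$-subalgebra generated by the Legendrian knots.

**Lemma 1.** For standard $\mathbb R^3$ or $S^3$, $S=\mathbb Z[U,V]$. A Legendrian knot with framing number $w=\operatorname{tb}$ and rotation number $\operatorname{rot}$ has
$$W(\delta)=U^{(\operatorname{rot}-w-1)/2}\,V^{-(\operatorname{rot}+w+1)/2}\,(1-UV)\,p_\delta(UV).\tag{1}$$

*Proof.* The right side makes sense for every $\xi$-framed knot: define $\operatorname{rot}$ by projecting the tangent vector to $\xi$ along the framing. It equals $(U/V)^{\operatorname{rot}/2}(\zeta\mathsf H)|_{\zeta=0}$, where
$$\mathsf H=a^w(a-a^{-1})\zeta^{-1}\mathsf P,\qquad a=(UV)^{-1/2}.$$
We have $\mathsf H_+-\mathsf H_-=\zeta\mathsf H_0$. For a two-component link, $(\zeta^2\mathsf H)|_{\zeta=0}$ is the product of the values $(\zeta\mathsf H)|_{\zeta=0}$ of its components [LM]. This gives (L1), and (L2) and (L3) are immediate.

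We obtain a homomorphism $S'\to\mathbb Z[U^{\pm1/2},V^{\pm1/2}]$, so $\mathbb Z[U^{\pm1},V^{\pm1}]$ embeds in $S'$. Every knot diagram lies in this subring, by unknotting and induction on the number of crossings. This proves (1).

The Morton–Franks–Williams bound for Legendrian knots [FT] gives $\operatorname{tb}+|\operatorname{rot}|+1\le2\operatorname{ord}_Qp_\delta$. Hence (1) is a polynomial in $U,V$. ∎

### Cords

Choose a base vector in each component of $T_K$. A *cord* is an embedded Legendrian arc $\gamma:[0,1]\to M$ with $\gamma^{-1}(K)=\{0,1\}$. It carries two *caps*, which are paths in $T_K$: one from a base vector to $\dot\gamma(0)$, and one from $\dot\gamma(1)$ to a base vector. Isotopies of cords may slide the ends along $K$, and they drag the caps.

$\operatorname{Cord}(M,\xi,K)$ is the associative $R$-algebra generated by isotopy classes of cords, with the following relations. Inserting a loop in a cap multiplies the cord by the homology class of the loop. In addition:

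- **(C1)** At an interior double point with distinct tangents, $\gamma_+-\gamma_-=W(\delta)\gamma_0$. Here $\gamma_\pm$ are the positive and negative resolutions, and the oriented smoothing consists of the knot $\delta$ and the cord $\gamma_0$.
- **(C2)** A small Legendrian kink, whose crossing is necessarily negative, multiplies a cord by $U$ if it is ccw and by $V$ if it is cw.
- **(C3)** If an interior point lies on $K$ and cuts $\gamma$ into $\gamma_1$ followed by $\gamma_2$, then $\gamma_L-\gamma_R=\gamma_1\gamma_2$. Here $\gamma_L,\gamma_R$ push $\gamma$ to its own left and right, and the two new caps are mutually inverse.
- **(C4)** If the two ends coincide, then $\gamma^\uparrow-\gamma^\downarrow=W(\bar\gamma)$. Here $\gamma^\uparrow,\gamma^\downarrow$ have the end just above and just below the start, and $\bar\gamma$ is the closed curve with its corner rounded. The end cap followed by the start cap must be homotopic to a turn of less than $\pi$ from $\dot\gamma(1)$ to $\dot\gamma(0)$.
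- **(C5)** The cord that projects to a small round circle through $K$, capped as in (C4), equals $U-m$ if the circle is ccw and $m^{-1}-V$ if it is cw.

A contact embedding $f:M\to M'$ with $f^{-1}(K')=K$ takes generators to generators and relations to relations. Moving a base vector along a path gives an isomorphism. Transverse isotopies extend to ambient contact isotopies. This proves **Theorem A(1)**. The rest of the paper computes this algebra.

## 3. A model for open books

Let $F$ be the interior of a compact connected oriented surface with boundary. Let $P\subset F$ be finite, and let $h$ be a compactly supported diffeomorphism with $h(P)=P$.

Choose a Liouville form $\beta$ whose Liouville field $X$ is gradient-like, has only sources and saddles, and has no saddle connections. We require that:

- every point of $P$ is a source;
- $\beta=\frac12(x\,dy-y\,dx)$ near each source;
- $\beta=r^{-2}d\psi$ on the ends of $F$, with $r\to0$ at infinity.

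Isotope $h$ to be the identity in these coordinates near $P$. Let $F_0\subset F$ be a compact Liouville domain containing the zeros of $X$ and the support of $h$.

On the mapping torus, with $\theta\in\mathbb R/2\pi\mathbb Z$, use the Thurston–Winkelnkemper form $\alpha=d\theta+\beta_\theta$. Here $\beta_\theta=\beta$ except over $\frac12\le\theta\le1$, where it interpolates linearly between $\beta$ and $h^*\beta$. Crossing this interval forwards applies $h$. After scaling $\beta$ down, $\alpha$ is contact and its Reeb flow has $|\dot\theta-1|<1/20$.

The form $r^2\alpha=d\psi+r^2d\theta$ extends over the binding $r=0$. This gives $(M,\xi)$, and $P$ sweeps out a transverse link $K$. By Giroux [Gi] and Pavelescu [Pa], every transverse link in a closed connected contact 3-manifold arises this way up to contactomorphism.

Let $\Gamma$ be the skeleton of the page $\theta=0$. It is a Legendrian graph: its vertices are the sources and its edges are the stable manifolds of the saddles. Put
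$$Y=M\setminus\Gamma,\qquad z=\theta-\pi,\qquad N=F_0\times\{|z|\le1\}.$$

**Lemma 2.** There is a contact vector field $Z$ on $M$, tangent to $K$, with these properties.

- (a) $Z=-z\partial_z-X$ on $N$.
- (b) $Z$ is a positive multiple of $X$ on the page $\theta=0$ and a negative multiple of $X$ on the page $\theta=\pi$. It crosses the binding from the first page to the second.
- (c) Every compact subset of $Y$ flows into $N$.

*Proof.* Take the Hamiltonian $H=\rho\sin\theta$ with $\rho>0$. Over $F_0$, let $\rho$ depend only on $\theta$, with $H=-z$ for $|z|\le1$. Near the binding, let $\rho=1/r$, so that $X\rho=\rho/2$. Interpolate slowly along the ends, keeping $X\rho\le\frac34\rho$.

With respect to $r^2\alpha$, the Hamiltonian near the binding is $r\sin\theta$. So $Z$ is smooth there and crosses the binding as stated. Where $\beta_\theta=\beta$,
$$Z=(H-XH)\partial_\theta+H_\theta X+X_H,\qquad \iota_{X_H}d\beta=-d_FH.$$
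This gives (a), (b) and tangency to $K$. Elsewhere $H=H(\theta)$, so $d\theta(Z)$ is $H$ times the $\theta$-component of the Reeb field.

Thus $d\theta(Z)=c\sin\theta$ off the binding, with $c$ bounded below by a positive constant. Every orbit outside the two closed pages therefore accumulates only on the closed page $\theta=\pi$. All points of that closed page flow into the interior of $N$, so the orbit does too. By (b), the same holds for points of the page $\theta=0$ outside $\Gamma$. Since $N$ is forward invariant, (c) follows. ∎

Conjugating the flow of $Z$ with that of $-z\partial_z-X$ extends the identity of $N$ to a contactomorphism
$$(Y,K\cap Y)\cong(F\times\mathbb R,\;P\times\mathbb R),$$
where the right side has contact form $dz+\beta$. A cord in the slab $F\times\{|z|<1\}\subset M$ can be contracted into $N$ by $-z\partial_z-X$. So it corresponds, up to isotopy, to the identical curve in $F\times\mathbb R$.

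## 4. Cords over a page

Define the $R$-algebra $\mathcal P$ like $\operatorname{Cord}$, but using only cords, isotopies and relations in $Y=F\times\mathbb R$. At each $p\in P$, call $e=\partial_y$ the base direction, and fix a path to it in $T_K$ from the base vector. Caps may then be regarded as paths of directions at $p$.

Every immersed arc in $F$ with ends in $P$ has a Legendrian lift, unique up to vertical translation. There is no area constraint, because the ends slide. A generic regular homotopy of arcs lifts to an isotopy of cords, except at finitely many moments where (C1), (C3) or (C4) applies.

Cut $F$ into disks along disjoint properly embedded lines. Arrange that each point of $P$ lies on its own line, and that the two sides of each line belong to different disks. The lines cut a generic arc into *segments*, whose number is its *length*.

An arc is *taut* if its segments are embedded and none has both ends on one line. Taut arcs follow reduced paths in the dual graph. So each nonconstant homotopy class $g$ of paths in $F$ from $P$ to $P$ contains a taut arc, unique up to homotopy through taut arcs. Choose a taut cord $a_g$ in each class.

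**Lemma 3.** The $a_g$ generate $\mathcal P$.

Moreover, consider Legendrian arcs that come from infinity along a fixed ray and end on $P\times\mathbb R$. Modulo the same relations they form a right $\mathcal P$-module, spanned by one taut arc from each homotopy class. The analogous statement holds for arcs going to infinity.

*Proof.* We use Steinitz's lemma [HS, Lemma 1.6]: a generic immersed proper arc in a disk can be made embedded, relative to its ends, by planar Reidemeister moves that never increase the number of crossings.

Induct first on the length, and then on the total number $c$ of self-crossings of individual segments. Consider a regular homotopy that stays transverse to the lines and never has more than $c$ such crossings. Its correction terms are covered by induction:

- (C4) contributes a scalar.
- (C3) contributes a product of two shorter cords.
- (C1) between different segments contributes a multiple of a shorter cord.
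- (C1) within a segment contributes a multiple of a cord with smaller $c$.

Apply Steinitz's lemma to each segment, removing small kinks by (C2). We may then assume that all segments are embedded.

If some segment returns to the line it starts on, choose one whose ends are closest together along that line. Push it across the line, keeping all segments embedded until the length drops. The only exception is an arc of length one. That arc is an embedded teardrop, so it is a scalar by (C5).

If no segment returns, the arc is taut and we deform it to some $a_g$. Changing the caps costs a unit. The same proof applies to arcs with a fixed ray. ∎

Lemma 3 uses no negative powers of $U$ or $V$. To prove that the $a_g$ are free, we may invert both.

A *diagram* is a generic capped immersed arc in $F$, with ends in $P$ and interior disjoint from $P$, together with over/under data at its crossings. If both ends lie at one point, we also record which is higher. A diagram is *ascending* if later points always lie above earlier points, including at the ends. *Descending* is defined oppositely.

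*Regular isotopy* is generated by isotopy in $F$, Reidemeister moves II and III, and the *end move*. In the end move, the two rays of the arc at a common endpoint pass each other. This creates or removes one crossing, at which the higher end is on top. Isotopic cords have regularly isotopic diagrams.

**Lemma 4.** Let $\mathcal F$ be the free algebra over $S'[H_1(T_K)]$ on symbols $x_g$, one for each nonconstant class $g$. There is a regular isotopy invariant $D\mapsto[D]\in\mathcal F$ of diagrams that satisfies (C1)–(C5). The elements $[a_g]$ freely generate $\mathcal F$.

*Proof.* **Step 1: ascending diagrams.** For $q\in F$, let $\mathcal E_q$ be the free left $\mathcal F$-module on homotopy classes of paths in $F$ from $P$ to $q$. These modules form a local system.

Near $p\in P$, let $u$ be the section given by the constant path at $p$. Let $v$ be the functional with $v(g)=x_g$ for nonconstant $g$ and $v(u)=1-mV$. Put $\Theta(s)=s-v(s)u$. This map is invertible, and
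$$\Theta u=mVu,\qquad v\Theta=mVv.$$
For each $p$, reglue $\mathcal E$ along one half of the line through $p$, so that the ccw monodromy about $p$, based in direction $e$, is $\Theta$. The result is a local system on $F\setminus P$.

A capped arc $D$ from $p$ to $p'$ determines a path in $F\setminus P$, as follows. Start at $p+\epsilon e$, follow the start cap on a small circle, and then follow $D$. Follow the antipode of the end cap to $p'-\epsilon e$. Finish with a cw half turn to $p'+\epsilon e$. Define
$$\operatorname{hol}(D)=V^{-\operatorname{rot}D}\;v(\text{transport of }u\text{ along this path}).$$
Here $\operatorname{rot}D\in\mathbb Z$ is the total turning, caps included, in a trivialization of $TF$ that extends the base directions.

This quantity is invariant under regular homotopy with interior in $F\setminus P$. A full ccw turn in either cap multiplies it by $V^{-1}\cdot mV=m$. A cw kink multiplies it by $V$ and a ccw kink by $V^{-1}$; these are the factors required of ascending kinks.

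The paths of $D_L$ and $D_R$ differ by one ccw loop. So the identity $s-\Theta s=v(s)u$ gives (C3) for $\operatorname{hol}$. Finally, the small cw and ccw circles have values $m^{-1}-V$ and $V^{-1}-m$.

**Step 2: all diagrams.** A *switch* changes one crossing or the order of the ends. We require that $[D]=\operatorname{hol}(D)$ for ascending $D$, and that switches obey (C1) and (C4).

Suppose this has been achieved for diagrams with fewer crossings. The increment $\Delta_c$ of each switch $c$ is then known on the cube of diagrams with a given projection. It suffices to check that $\Delta_c\Delta_d=\Delta_d\Delta_c$.

Each switch determines a parameter interval, which is $[0,1]$ for the ends. If the two intervals are interleaved, both sides vanish, since after one smoothing the other crossing joins different curves. If they are disjoint or nested, both sides equal the product of the values of the curves obtained by making both smoothings, by (L1) and induction. So $[D]$ is defined.

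By (L3), the descending ccw and cw circles have values $U-m$ and $m^{-1}-U^{-1}$. Together with Step 1, this proves (C5).

**Step 3: regular isotopy and kinks.** We prove invariance and all four kink rules together, by induction on the number of crossings. Call the difference between the two sides of a rule its *defect*.

A switch away from the move does not change the defect. Indeed, after smoothing, each resulting curve undergoes the same move or an isotopy in $F$. Ascending diagrams have defect zero. So it remains to change the heights within the move.

*Kinks.* Switching the kink changes the value by $W(\text{circle})$ times that of the unkinked diagram. By (L3), this is the difference between the two kink factors.

*Move II.* Switch the positive crossing and then the negative one. The two increments have opposite signs. If the strands are parallel, both smoothings give the same pair of curves. If they are antiparallel, both give the same pair with one extra negative kink, and the two kinks turn the same way. The increments cancel by induction.

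*Move III.* Exchange two strands that are adjacent in height. The smoothings on the two sides of the move differ by an isotopy or by two moves II, among diagrams with fewer crossings. So the increments agree.

*End move.* Let $D$ be the diagram without the extra crossing and $D'$ the one with it, both with the end on top. Cap $D$ as in (C4).

Suppose closing up $D$ needs a left turn. Then $D'$ has a small cw teardrop and closes with a right turn, so (C4) for $D'$ has an extra factor $m$. Lowering the end of $D$ subtracts $W(\bar D)$. Lowering the end of $D'$ subtracts $mU^{-1}W(\bar D)$, because $\bar D'$ has a positive cw kink. Switching the extra crossing then subtracts $m(m^{-1}-U^{-1})W(\bar D)$. The total is again $W(\bar D)$.

For a right turn, the two amounts are $m^{-1}U\,W(\bar D)$ and $-m^{-1}(U-m)W(\bar D)$, with the same total.

**Step 4: relation (C3).** Let $D$ pass through $p\in P$ at time $s$. Those of the times $0,s,1$ at which $D$ lies at $p$ are ordered by height. We show, by induction on crossings, that switches preserve the defect
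$$[D_L]-[D_R]-[D_1][D_2].$$
This suffices, because the defect vanishes for ascending $D$.

A self-crossing of $D_1$ or $D_2$ changes the defect by a multiple of a defect with fewer crossings. A crossing between $D_1$ and $D_2$ changes $[D_L]$ and $[D_R]$ equally, because $W$ ignores $P$. The same holds for exchanging adjacent heights at times $0$ and $1$.

Now exchange adjacent heights at times $0$ and $s$. Exactly one of $D_L,D_R$ crosses the initial ray near $p$. With $s$ on top, this crossing is positive if it occurs in $D_L$ and negative if it occurs in $D_R$. Choose the new caps so that $D_1$ is capped as in (C4). The smoothing is then $\bar D_1\cup D_2$, up to regular isotopy of each curve. Hence lowering $s$ subtracts $W(\bar D_1)[D_2]$ from both $[D_L]-[D_R]$ and $[D_1][D_2]$.

For times $s$ and $1$, the same signs occur with $1$ on top. Lowering $1$ subtracts $[D_1]W(\bar D_2)$ from both expressions.

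**Step 5: freeness.** The regluing terms in $\operatorname{hol}(a_g)$ involve only shorter classes. Smoothing any crossing of a taut arc also shortens it. Hence $[a_g]$ is a unit times $x_g$, plus a polynomial in generators of smaller length. Such a triangular substitution is an automorphism of $\mathcal F$. ∎

Since $S\subset S'$, the composite $R\langle a_g\rangle\to\mathcal P\to\mathcal F$ is injective. With Lemma 3 this gives
$$\mathcal P=R\langle a_g\rangle.$$
Lemma 4 also gives a finite procedure for expanding any diagram in these generators.

## 5. The presentation

A *cocore* is the unstable manifold of a saddle of $X$. The edges of the skeleton divide the directions at $p\in P$ into sectors. In each sector choose one trajectory from $p$ to infinity, and call it a *spoke*.

Let $\eta$ be an oriented cocore or spoke. A *completion* $E$ of $\eta$ consists of one or two disjoint Legendrian arcs in $F\times\mathbb R$, with interiors disjoint from $P\times\mathbb R$. Outside a compact set, $E$ coincides with the ends of $\eta\times\{0\}$. Joining $E$ to $\eta$ at infinity must give a single oriented arc from $P$ to $P$. Choose caps for this arc.

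Write $\eta/E$ for the diagram with $\eta$ laid over $E$, and $E/h\eta$ for the diagram with $h(\eta)$ laid under $E$. In both, the layers are joined far out by U-turns. A U-turn is cw where the arc passes to the upper layer, and ccw where it passes to the lower layer.

Let $\tau_p\in H_1(T_K)$ be the loop that carries $e$ forwards along $K$ from $p$ to $h(p)$, closed up by the fixed paths. Put $\tau(\eta)=1$ for a cocore, $\tau_p$ for a spoke leaving $p$, and $\tau_p^{-1}$ for a spoke entering $p$.

**Theorem A(2).** $\operatorname{Cord}(M,\xi,K)$ is the quotient of $R\langle a_g\rangle$ by the relations
$$[\eta/E]=\tau(\eta)\,[E/h\eta]\qquad\text{for all }\eta\text{ and all completions }E.\tag{2}$$
Both sides lie in $R\langle a_g\rangle$.

*Proof.* **General position.** A generic cord misses $\Gamma$, as does a generic instance of each defining relation. A generic isotopy contains finitely many *critical* cords, each meeting $\Gamma$ once. Either an interior point crosses an edge with a different tangent line, or an endpoint lies at a vertex and the cord does not run along an edge there. Ordinary transversality applies, since contact Hamiltonians move points and Legendrian directions arbitrarily.

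Let $\gamma^\pm$ be the push-offs of a critical cord towards increasing and decreasing $\theta$ near the critical point. It follows that
$$\operatorname{Cord}=\mathcal P/(\gamma^+-\gamma^-).$$
Each relation depends only on the isotopy class of $\gamma$ through critical cords.

**Normal form.** Slide an interior critical point along its edge to the saddle, and make $\gamma$ agree with the cocore nearby. At a critical endpoint, rotate $\gamma$ within its sector until it agrees with the spoke nearby.

Now flow by $Z$ for a long time. By Lemma 2, the chosen germ expands to all of $\eta$ in the page $\theta=0$. It then crosses the binding and continues along the ends of $\eta$ in the page $\theta=\pi$. The rest of $\gamma$ flows into $N\cap\{|z|<1/4\}$.

So $\gamma=\eta\cup E$ for a completion $E$. Conversely, every completion gives a critical cord after contraction by $-z\partial_z-X$.

**Folding.** Keep $E$ fixed, and move $\eta$ by the Reeb flow of $\alpha$ for time $t$ with $0<|t|\le\pi-\frac12$. Near the binding this flow is rotation in $\theta$, and we round the resulting corners. The flow preserves $K$, and the moving arc misses $\Gamma$ and the interior of $E$. So this gives isotopies of $\gamma^+$ and $\gamma^-$ within $Y$.

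At $t=-(\pi-\frac12)$, the moving arc is $\eta\times\{z=\frac12\}$. At $t=\pi-\frac12$, it lies in $-\frac34<z<-\frac14$, and its projection is isotopic to $h(\eta)$.

It remains to move the corners off the binding. Near a corner the contact form is $d\psi+r^2d\theta$. The curve consists of two radial rays with the same $\psi$, whose $\theta$-values differ by $\frac12$. The rounded corner projects to an embedded arc in the $(r,\theta)$-disk, with $\int r^2d\theta=0$.

We can instead join the rays by a Legendrian hairpin at small positive $r$. Choose it so that $r$ has a single minimum and its projection to $F$ bounds a disk of area $\frac12$. At each radius, the $\theta$-difference of its two branches is the area of the part of that disk beyond this radius. So the hairpin also has an embedded $(r,\theta)$-projection, with the same integral.

Two embedded arcs in a disk with the same ends and the same area integral are isotopic through such arcs. Lifting this isotopy replaces the corner by the hairpin, within an arbitrarily small ball.

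Being Legendrian, the hairpin is cw when rising and ccw when falling. So $\gamma^-$ and $\gamma^+$ have diagrams $\eta/E$ and $E/h\eta$. Dragging the cap from the first position to the second contributes $\tau(\eta)$. ∎

## 6. Disk pages: proof of Theorem A(3)

### The formula of [EENS]

Let $K$ be the closure of $B\in B_n$. Take free generators $a_{ij}$ for $i\ne j$, and let $\mu_i$ be the meridian variable of strand $i$.

Let $A_+$ be upper unitriangular with entries $a_{ij}$. Let $A_-$ be lower triangular with diagonal entries $\mu_i$ and remaining entries $\mu_ja_{ij}$. Put
$$A=A_++A_-,\qquad A^U=UA_++A_-,\qquad A^V=A_++VA_-.$$
The braid action $\phi$ is defined with independent $\mu_i$, which it permutes. On the extra symbols $u_i=a_{i0}$ and $v_j=a_{0j}$, the generator $\sigma_k$ acts by
$$\begin{aligned}u_k&\mapsto u_{k+1}-a_{k+1,k}u_k,& u_{k+1}&\mapsto u_k,\\ v_k&\mapsto v_{k+1}-v_ka_{k,k+1},& v_{k+1}&\mapsto v_k,\end{aligned}\tag{3}$$
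and fixes the others. Write $\phi_B(u_i)=\sum_k\Phi^L_{ik}u_k$ and $\phi_B(v_j)=\sum_kv_k\Phi^R_{kj}$. These matrices are invertible, and
$$\phi_B(A_\pm)=\Phi^LA_\pm\Phi^R.\tag{4}$$
Identity (4) is stated for $A$ in [EENS, §1.2]; it splits by homogeneity in the $\mu_i$.

Now identify the $\mu_i$ along each component. By [EENS, Theorem 1.3], $HT_0^-(K)$ is defined by the relations
$$\phi_B(A)=\Lambda^{-1}A\Lambda,\qquad A^V\Lambda+A^U\Phi^R=0.\tag{5}$$
Here $\Lambda$ is diagonal. On a component with self-writhe $w$, one entry is $\lambda\mu^w$ and the others are $1$.

We read braid words so that monodromies compose as $\phi$ does: $h_{B_1B_2}=h_{B_1}\circ h_{B_2}$.

### Reduction to finitely many relations

Removing a point does not affect cords or their isotopies, so we work in $S^3$. Take $F$ to be the plane, with $P=\{p_1,\dots,p_n\}$ on a horizontal line. Choose $\beta$ so that its skeleton is a star, with one extra source below this line and with leaves $p_i$. There is then one spoke at each $p_i$, which we draw vertically upwards.

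*The cocore relations follow from the spoke relations.* Slide an interior critical point along its edge and off the end $p_i$. As it passes $p_i$, the curve splits into cords $\gamma_1,\gamma_2$ with critical endpoints. Afterwards it misses $\Gamma$. Applying (C3) to both push-offs gives, in $\mathcal P$,
$$\gamma^+-\gamma^-=\pm(\gamma_1^+\gamma_2^+-\gamma_1^-\gamma_2^-).$$
The right side lies in the ideal generated by the spoke relations.

For a fixed spoke, both sides of (2) are module maps in $E$. So by Lemma 3 it suffices to use the $n$ completions that are embedded in the upper half-plane.

### Evaluating the relations

Let $u_i$ be the spoke oriented upwards, with trivial cap. Let $v_j$ be the spoke oriented downwards, capped by a ccw half turn. For $i\neq j$, let $\langle ij\rangle$ be the embedded arc from $p_i$ to $p_j$ in the upper half-plane, with the same caps.

Put $\mu_i=-m_i$, and define $a_{ij}$ by $\langle ij\rangle=A_{ij}$. By Section 4, the $a_{ij}$ freely generate $\mathcal P$.

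The diagram $u_i/v_j$ has a ccw U-turn. For $i>j$ it is $\langle ij\rangle$. For $i<j$ it has one extra negative ccw kink. For $i=j$ it has value $U-m_i$.

The diagram $v_j/u_i$ has a cw U-turn. For $i<j$ it is $\langle ij\rangle$. For $i>j$ it has one extra negative cw kink. For $i=j$ it has value $m_i(m_i^{-1}-V)$. Therefore
$$[u_i/v_j]=A^U_{ij},\qquad [v_j/u_i]=A^V_{ij}.\tag{6}$$

The monodromy $h_k$ of $\sigma_k$ is the ccw half twist, taken to be a translation near $P$. It sends $u_{k+1},v_{k+1}$ to $u_k,v_k$. The images of $u_k,v_k$ pass west of $p_k$ and below it.

Apply (C3) at $p_k$. For $v_k$, which points down, west is on the right, and the piece cut off is $\langle k,k+1\rangle$. For $u_k$, west is on the left, and the piece cut off is $\langle k+1,k\rangle$ with a cw end cap. Thus
$$h_kv_k=v_{k+1}-v_k\langle k,k+1\rangle,\qquad h_ku_k=u_{k+1}+m_k^{-1}\langle k+1,k\rangle u_k.$$
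These are exactly the formulas (3). By (4) and (6), $h_k$ also acts on the $a_{ij}$ as $\phi_{\sigma_k}$.

With independent $m_i$, diffeomorphisms act on diagrams and half-diagrams modulo the relations. Hence $h_B$ acts as $\phi_B$ on all of $a_{ij},u_i,v_j$. With $\tau=\operatorname{diag}(\tau_{p_i})$, the relations (2) become
$$A^U=\tau\,\Phi^LA^V,\qquad A^V\tau=A^U\Phi^R.\tag{7}$$

### Matching the two presentations

The entries of $\Phi^L,\Phi^R$ are sums of composable words in the $a_{ij}$. So rescaling $a_{ij}\mapsto d_ia_{ij}d_j^{-1}$ by units replaces $\tau_i$ by $\tau_id_{h(i)}/d_i$, as in [N2, Proposition 3.1]. Only the product of the $\tau_i$ over each component matters.

That product is the blackboard longitude $lm^w$. A component with $n'$ strands has $w\equiv n'-1\pmod 2$. Putting $l=-\lambda$ therefore gives $lm^w=(-1)^{n'}\lambda\mu^w$, and we may take $\tau=-\Lambda$.

By (4), the relations (7) imply
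$$\phi_B(A^U)=\tau^{-1}A^U\tau,\qquad \phi_B(A^V)=\tau^{-1}A^V\tau.$$
The lower entries of the first identity and the upper entries of the second give $\phi_B(A)=\Lambda^{-1}A\Lambda$. So (7) implies (5). Conversely, multiplying the second relation of (5) on the left by $\Phi^L$, and using the first, gives the first relation of (7). With Lemma 1, this proves Theorem A(3). ∎

## 7. Proof of Theorem A(4)

Let $M$ be closed, irreducible and universally tight. By geometrization its universal cover $\tilde M$ is $S^3$ or $\mathbb R^3$. Every tight contact structure on either is standard [El].

Send $W(\delta)$ to $W(\tilde\delta)$ if $\delta$ is contractible, and to $0$ otherwise. By (1), this is independent of the lift. It respects (L1). If both smoothed loops are contractible, the relation lifts. Otherwise its right side is zero, and $\delta_\pm$ are either noncontractible or have isotopic lifts. We obtain a homomorphism $S\to\mathbb Z[U,V]$.

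Let $K$ be a knot in a Darboux ball, and put $\mathcal C=\operatorname{Cord}(M,\xi,K)\otimes_S\mathbb Z[U,V]$. Functoriality gives a map $HT_0^-(K)\to\mathcal C$.

For a map back, fix a lift $\tilde K$, which has the same transverse type as $K\subset\mathbb R^3$. Send a cord to its lift starting on $\tilde K$ if that lift also ends on $\tilde K$, and to $0$ otherwise.

Relations (C2) and (C5) lift. Relation (C1) is checked as (L1) was. Relation (C4) lifts if $\bar\gamma$ is contractible, and otherwise all its terms vanish. In (C3), if the lift crosses another copy of $K$ or ends on one, both sides map to zero; otherwise the relation lifts. This defines $\mathcal C\to HT_0^-(K)$.

So $\mathcal C$ and $HT_0^-(K)$ admit augmentations for the same parameter values. In [EENS, §5.2] there are two representatives of $m(7_6)$ with self-linking number $-1$. Exactly one has an augmentation to $\mathbb Z/3$ with $(\lambda,\mu,U,V)=(-1,1,0,1)$. Hence $\operatorname{Cord}$ distinguishes them in $M$.

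Now suppose $\xi$ is overtwisted. Take an overtwisted disk with Legendrian boundary and a single tangency with $\xi$. Some vector field along the disk is transverse to both the disk and $\xi$. Shrinking the boundary within the disk is therefore an isotopy of $\xi$-framed knots, ending at a small flat circle. By (L3), the two orientations of the boundary give $V^{-1}-U\in S$ and $U^{-1}-V\in S$. So $U$ and $V$ are units. ∎

## 8. Proof of Theorem B

**Step 1: an augmentation.** Keep the $\mu_i$ independent, and solve
$$A^U=t\,\Phi^LA^V$$
over $\mathbb Q(U,V)[[t]]$. The entries of $A^U$ determine all $a_{ij}$ and $\mu_i$. So iteration from $A^U=0$ converges to a solution with $a_{ij}=O(t)$ and $m_i=U+O(t)$.

Put $C=A_-A_+^{-1}$. Then $t\Phi^L=(U+C)(1+VC)^{-1}$ commutes with $C$. By (4),
$$\phi_B(A_-)\phi_B(A_+)^{-1}=\Phi^LC(\Phi^L)^{-1}=C.$$
The factorization of an invertible matrix as lower triangular times upper unitriangular is unique. Hence $\phi_B(A_\pm)=A_\pm$ at this solution.

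Since $K$ is a knot, all the $\mu_i$ are then equal. Also $A^U\Phi^R=t\,\phi_B(A^V)=tA^V$. So (7) holds with $\tau=tI$. After the rescaling of Section 6, this is an augmentation with $lm^w=t^n$. That rescaling does not affect diagrams with both ends at one point of $P$.

**Step 2: diagrams of value $O(t)$.** We claim that a diagram with both ends at one point, and with the end below the start, has value $O(t)$. By (C1) and induction on crossings, it suffices to treat descending diagrams.

A homotopy of the projection can be followed through descending diagrams. Kinks then contribute units, and (C3) produces descending pieces. The induction of Lemma 3 therefore places every descending diagram in the ideal generated by the $a_{ij}$ and the descending circles. These circles have values $U-m$ and $m^{-1}-U^{-1}$, so the claim follows.

**Step 3: a cord running along $K$.** Choose a neighbourhood $D^2\times\mathbb R/\mathbb Z$ of $K$ with contact form $dz+r^2d\psi$, whose product framing is the Seifert framing.

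Consider polar curves $r=f(\psi)$ for $0\le\psi\le b$, where $f$ is positive in the interior and has simple zeros at the ends. Their Legendrian lifts fall monotonically by a total of $\int f^2d\psi$. So they are cords as long as this integral is less than $1$.

Start with the small ccw circle, for which $b=\pi$. Deform it until $b=(2k-1)\pi$ for some large $k$ and the integral is almost $1$. The result is the cord $\gamma^\uparrow$ of (C4), for a Legendrian knot $\delta$ that runs once backwards along $K$.

During the deformation, the end direction travels the class $l^{-1}m^{k-1}$. By (C5), (C4) and Step 2,
$$U-m=l\,m^{1-k}\gamma^\uparrow=l\,m^{1-k}\bigl(W(\delta)+O(t)\bigr).$$

The tangent of $\delta$ turns $k$ times ccw in the product framing while $z$ decreases. Hence $\operatorname{tb}\delta=-k$. A global section of $\xi$ turns $-\operatorname{sl}K$ times along $\delta$, so $\operatorname{rot}\delta=k+\operatorname{sl}K$. Formula (1) now gives
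$$U^{1-k}W(\delta)=(U/V)^{(\operatorname{sl}K+1)/2}(1-UV)\,p_K(UV).$$
Since $m=U+O(t)$ and $l$ has order $n$, the theorem follows. ∎

As a check, solving the equation of Step 1 directly for $B=\sigma_1^3$ gives $U-m=U^2(1-UV)(2-UV)\,l+\cdots$. This agrees with $\operatorname{sl}K=1$ and $p_K(Q)=2Q-Q^2$.
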